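\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Curve counts and finite unitary groups]{Curve counts on hypersurfaces\\ and finite unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\tr}{\mathrm{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}
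\begin{abstract}
In every genus and degree, we realize K-theoretic Gromov--Witten invariants of hypersurfaces of degree $q+1$, for $q$ a prime power, as dimensions of virtual modular representations of $\PGU_N(q)$.
For the quintic threefold the group is $\PGU_5(4)$, and the same holds for Gopakumar--Vafa invariants.
Elements of order $41$ then count stable pairs on the mirror quintic, so that the quintic is congruent to its mirror modulo $41$.
Over a family of curves with smooth projective base, we also give a localization formula for the invariants of the quintic modulo $2\cdot3\cdot5\cdot13\cdot17\cdot41$, in any genus and degree.
\end{abstract}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
The Gromov--Witten theory of the quintic threefold remains hard to compute in high genus.
The method of Huang--Klemm--Quackenbush \cite{HKQ}, whose conifold gap condition is proved in \cite{CGYZ}, stops at genus $53$.
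The computations that go further rely on conjectural properties of Donaldson--Thomas invariants, see \cite{He}.
Less is known about the K-theoretic Gromov--Witten (KGW) invariants of \cite{Lee}, which Chou--Lee \cite{CL} relate to Gopakumar--Vafa invariants in genus zero.

Gu\'er\'e \cite{Gu1} observed that, KGW invariants being integers, an automorphism of prime order can replace the missing torus action, at the price of a congruence.
With the automorphism of order $41$ of the loop quintic, he obtains them modulo $41$ up to genus $19$ and degree $40$.
We ask here what all the automorphisms of all smooth hypersurfaces tell us, with no bound on the genus or on the degree.
We prove three results.

The first is a quantum Lefschetz formula, Theorem \ref{QL}.
It applies to any linear automorphism in any genus, once the virtual structure sheaf is multiplied by an explicit polynomial in the Hodge bundle.
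This factor becomes invertible over a family of stable curves whose base is a smooth projective variety.
For such families, we get the KGW invariants of the quintic modulo $2\cdot3\cdot5\cdot13\cdot17\cdot41$, see Corollary \ref{quintic}.
By \cite{OY}, no other prime is the order of an automorphism of a smooth quintic.

The second result explains this list of primes.
The traces of automorphisms of different hypersurfaces are all values of a single symmetric Laurent polynomial.
In degree $q+1$, with $q$ a prime power, they form a virtual Brauer character of $\PGU_N(q)$, see Theorem \ref{unitary}.
For the quintic, this group has order
$$|\PGU_5(4)|=2^{20}\cdot 3^2\cdot 5^5\cdot 13\cdot 17\cdot 41,$$
and it is far too large to act on a smooth complex quintic.
Theorem \ref{congruence} expresses the usual KGW invariants, modulo the odd part $254\,840\,625$ of this order, as an explicit sum of traces of non-trivial automorphisms.

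The third result concerns stable pairs.
We lift each Gopakumar--Vafa invariant of the quintic to a virtual Brauer character of $\PGU_5(4)$.
The quotient of the loop quintic by its group of order $41$ is a model of the mirror quintic \cite{GPR,DGJ}.
It follows that the stable pair series of the quintic is congruent modulo $41$ to a specialization of the series of its mirror, see Theorem \ref{pairs} and Corollary \ref{mirror}.

\begin{rem}
These results fall short of the main goal of the subject, which is to compute the invariants as integers.
Moreover, the Hodge factor is in general not invertible on the stack $\Mbar_{g,n}$ itself.
Hence we do not evaluate all the traces in Theorem \ref{congruence}, and we do not compute the mirror series in Corollary \ref{mirror}.
\end{rem}

The proofs are short and several ideas are borrowed.
Trading the singularities of a special fiber for a Hodge class is the method of \cite{Gu2}.
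Lemma \ref{siebert} comes from Thomas's version \cite{Th} of Siebert's formula.
Lemma \ref{lattice} imitates the Deligne--Lusztig formula for the Steinberg character \cite{DL}, and products such as our modulus occur in Gorinov's bounds for automorphism groups \cite{Go}.
The twist in Section \ref{sec3} is that of Nekrasov--Okounkov \cite{NO}, and the signs are those found for tori in \cite{BF}.
For quivers, BPS invariants of a cover and of its quotient are compared in \cite{ACFM}.

\medskip\noindent\textbf{Notations.}
Varieties and stacks are defined over $\CC$.
We write $G_0(H,Y)$ and $K^0(H,Y)$ for the Grothendieck groups of $H$-equivariant coherent sheaves and vector bundles on $Y$, and $\lambda_u(B)=\sum_k u^k\Lambda^kB$.

Fix $d\ge3$ and $N\ge3$, and put $q=d-1$, $V=\CC^N$ and $\PP=\PP(V)$.
Let $T\subset\GL(V)$ be the diagonal torus.
Let $U\subset\Sym^dV^\vee$ be the set of non-singular forms, and $X_F\subset\PP$ the zero scheme of a form $F$.
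For $F\in U$, the stabilizer of $F$ in $\GL(V)$ is finite and contains the scalars $\mu_d$.

Given $g,n,\beta$, let $\cM$ be the stack of $n$-pointed stable maps to $\PP$ of genus $g$ and degree $\beta$, with universal curve $\pi$ and universal map $f$.
Let $j\colon\cM(X_F)\hookrightarrow\cM$ be the substack of maps to $X_F$.
An \emph{insertion} is a class $A\in K^0(\GL(V),\cM)$, for instance a product of cotangent lines, of exterior powers of the Hodge bundle $\EE$, and of line bundles $\mathrm{ev}_i^*\cO(k_i)$.
It is \emph{neutral} if it is equivariant for $G:=\GL(V)/\mu_d$.
In the example, this is the case when $d$ divides $\sum k_i$.

\section{Equivariant quantum Lefschetz theorem in every genus}\label{sec1}

\subsection{Changing the obstruction theory}
The stack $\cM$ has enough $T$-equivariant vector bundles and embeds equivariantly in a smooth Deligne--Mumford stack $\mathcal A$, see \cite[Appendix A]{GP}.

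\begin{lem}\label{siebert}
Let $H\subset T$ be a finite group and $Y\subset\cM$ an invariant closed substack.
Take two equivariant perfect obstruction theories on $Y$, with virtual tangent classes $\tau$ and $\tau'=\tau-B$, where $B$ is an equivariant vector bundle.
Their virtual structure sheaves satisfy $\cO'^{\,\vir}=\lambda_{-1}(B^\vee)\otimes\cO^\vir$ in $G_0(H,Y)$.
\end{lem}

\begin{proof}
For a cone $C$ over $Y$, let $h(C)\in G_0(H,Y)[\![u]\!]$ be the Hilbert series of its graded algebra.
Choose a global resolution $[E_0\to E_1]$ of the first virtual tangent complex.
The virtual cone $C^\vir\subset E_1$ lies in an exact sequence of cones
$$0\to T_{\mathcal A}|_Y\to C_{Y/\mathcal A}\times_YE_0\to C^\vir\to0.$$
Therefore
$$h(C^\vir)\,\lambda_{-u}(E_1^\vee)=h(C_{Y/\mathcal A})\,\lambda_{-u}\big(\Omega_{\mathcal A}|_Y-\tau^\vee\big).$$
By the Koszul resolution, the left-hand side is the alternating sum of the Hilbert series of the sheaves $\mathrm{Tor}_i^{\cO_{E_1}}(\cO_{C^\vir},\cO_Y)$.
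It is thus a polynomial in $u$, whose value at $u=1$ is $\cO^\vir$.
Replacing $\tau$ by $\tau'$ multiplies the right-hand side by the polynomial $\lambda_{-u}(B^\vee)$.
\end{proof}

\subsection{Twisting by the Hodge bundle}
In this section, we assume $2g-2+n>0$ and we denote by $\st\colon\cM\to\Mbar_{g,n}$ the stabilization.
Fix $F\in U$ and an element $\gamma=(t_1,\dots,t_N)\in T$ fixing $F$.
Every linear automorphism of $F$ is of this form in suitable coordinates.
Put
$$H=\langle\gamma\rangle,\qquad J=\{i\mid t_i^d\neq1\},\qquad W=\bigoplus_{i\in J}\CC\,x_i^d\subset\Sym^dV^\vee.$$
Let $V'=\{x_i=0,\ i\in J\}$ be the fixed space of $\gamma^d$.
Let $F_0$ be obtained from $F$ by setting $x_i=0$ for $i\in J$, and let $T_0\supset H$ be its stabilizer in $T$.

The form $F_0$ is non-singular on $V'$.
Indeed, for $v\in V'$ the linear form $dF(v)$ is $\gamma^d$-invariant, so it is zero as soon as it vanishes on $V'$.

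On $\Mbar_{g,n}$, the unit $\cO\to R\pi_*\cO$ has a retraction: take the cup product with $c_1(\omega_{\log})$, apply the trace, and divide by $2g-2+n$.
It gives a splitting $R\pi_*\cO=\cO\oplus\EE^\vee[-1]$, which we pull back to the derived enhancement of $\cM$ constructed in \cite{STV}.
Writing $L=f^*\cO(d)$, we define the $T$-equivariant perfect complex
$$E=\mathrm{Cone}\big(\EE^\vee\otimes W[-1]\to R\pi_*\cO\otimes W\to R\pi_*L\big),$$
of amplitude $[0,1]$.
A form $\Phi$ of degree $d$ induces a section of $R\pi_*L$, and hence of $E$.
Let $\cZ(\Phi)$ be the derived zero locus of this section of $E$.

\begin{pro}\label{quasismooth}
The classical truncation of $\cZ(\Phi)$ is $\cM(X_\Phi)$.
If $\Phi$ agrees with $F_0$ on $V'$, then $\cZ(\Phi)$ is quasi-smooth, even when $X_\Phi$ is singular.
\end{pro}

\begin{proof}
For a classical scheme $S\to\cM$, the map $H^0(S,R\pi_*L)\to H^0(S,E)$ is injective, because $H^{-1}(S,\EE^\vee\otimes W)=0$.
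This proves the first claim.

Relative to the smooth stack of prestable curves, the tangent complex of $\cZ(\Phi)$ is the fiber of the map $R\pi_*f^*T_\PP\to E$ induced by $d\Phi$.
At a point $f\colon C\to X_\Phi$, its cohomology in degree two is the cokernel of
$$H^1(C,f^*T_\PP)\oplus \big(H^1(C,\cO)\otimes W\big)\longrightarrow H^1(C,L).$$
As $C$ is a curve, it suffices to see that $T_\PP\oplus(W\otimes\cO)\to\cO(d)$ is surjective along $X_\Phi$.
Away from $\PP(V')$, the sections in $W$ generate $\cO(d)$.
On $X_\Phi\cap\PP(V')$, the differential $d\Phi$ is non-zero because $F_0$ is non-singular.
\end{proof}

\begin{thm}[Equivariant quantum Lefschetz]\label{QL}
In every genus and degree, we have
$$\lambda_{-1}(\EE\otimes W^\vee)\otimes j_*\cO^\vir_{\cM(X_F)}=j_*\cO^\vir_{\cZ(F_0)}\ \in G_0(H,\cM).$$
The right-hand side is the restriction of a $T_0$-equivariant class.
If $V'=0$, then $T_0=T$, the complex $E$ is a vector bundle, and this class is $\lambda_{-1}(E^\vee)\otimes\cO^\vir_\cM$.
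\end{thm}

\begin{proof}
The forms $F_0+s(F-F_0)$, for $s\in\mathbb A^1$, are $H$-invariant and agree with $F_0$ on $V'$.
By Proposition \ref{quasismooth}, their zero loci form a derived stack that is quasi-smooth over $\mathbb A^1$, with truncation closed in $\cM\times\mathbb A^1$.
Its virtual structure sheaf gives a class in $G_0(H,\cM\times\mathbb A^1)$.
By homotopy invariance, the Gysin restrictions of this class to $s=0$ and $s=1$ coincide, so that
$j_*\cO^\vir_{\cZ(F_0)}=j_*\cO^\vir_{\cZ(F)}$.

In K-theory, we have $E=R\pi_*L+\EE^\vee\otimes W$ and $R\pi_*f^*T_{X_F}=R\pi_*f^*T_\PP-R\pi_*L$.
Hence the virtual tangent class of $\cZ(F)$ is that of $\cM(X_F)$ minus $\EE^\vee\otimes W$, and Lemma \ref{siebert} gives the formula.

The construction of $\cZ(F_0)$ is $T_0$-equivariant.
If $V'=0$, then $F_0=0$ and $W$ generates $\cO(d)$, so the fibers of $E$ have no $H^1$.
The last claim then follows from the Koszul complex.
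\end{proof}

\subsection{Congruences for families of curves}
For an insertion $A$, put
$$\Omega=\st_*\big(A\otimes j_*\cO^\vir_{\cM(X_F)}\big),\qquad \Xi=\st_*\big(A\otimes j_*\cO^\vir_{\cZ(F_0)}\big).$$
The groups $H$ and $T_0$ act trivially on $\Mbar_{g,n}$.
By taking traces, we view $\Omega$ and $\Xi$ as functions on $H$ and $T_0$ with values in $K^0(\Mbar_{g,n})\otimes\CC$.

Let $\varphi\colon S\to\Mbar_{g,n}$ be a family of stable curves over a smooth projective variety.
Its \emph{KGW invariant} is the integer $I_S=\chi(S,\varphi^*\Omega(1))$, which does not depend on $F\in U$.

\begin{cor}\label{families}
Assume the order $m>1$ of $\gamma$ is a power of a prime $\ell$, and put $\zeta=e^{2\pi i/m}$.
Then the number
$$\chi\left(S,\ \frac{\varphi^*\Xi(\gamma)}{\prod_{i\in J}\lambda_{-t_i^d}(\varphi^*\EE)}\right)$$
is well defined, lies in $\ZZ[\zeta]$, and equals $I_S$ in $\ZZ[\zeta]/(1-\zeta)=\ZZ/\ell\ZZ$.
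\end{cor}

\begin{proof}
The denominator has rank $\prod_{i\in J}(1-t_i^d)^g\ne0$.
It is invertible, since classes of rank zero are nilpotent in $K^0(S)\otimes\CC$.
By Theorem \ref{QL}, the number is $\chi(S,\varphi^*\Omega(\gamma))$.
This is the trace of $\gamma$ on a virtual representation of dimension $I_S$, and each eigenvalue is congruent to $1$ modulo $1-\zeta$.
\end{proof}

\begin{rem}\label{graphs}
Let $T_J\subset T_0$ be the torus rescaling the coordinates $x_i$, $i\in J$.
If $\dim V'\le2$, it has finitely many fixed points and one-dimensional orbits in $X_{F_0}$.
Virtual localization \cite{GP} then writes the Laurent polynomial $\Xi|_{T_J}$ as a finite sum over graphs of expressions in Hodge bundles and cotangent lines.
For $V'=0$, it is the graph sum of \cite{Gu1} multiplied by the Hodge factor.
\end{rem}

\begin{cor}\label{quintic}
For the quintic threefold, in every genus and degree, the invariant $I_S$ is divisible by $5$.
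Its residues modulo $2$, $3$, $13$, $17$ and $41$ are given by Corollary \ref{families} and the graph sums of Remark \ref{graphs}.
\end{cor}

\begin{proof}
Take the following non-singular forms, with $\zeta$ of order $m$.
$$\begin{array}{c|l|l}
m&F&\gamma\\ \hline
41&x_1^4x_2+x_2^4x_3+x_3^4x_4+x_4^4x_5+x_5^4x_1&(\zeta,\zeta^{-4},\zeta^{16},\zeta^{-64},\zeta^{256})\\
17&x_1^4x_2+x_2^4x_3+x_3^4x_4+x_4^4x_1+x_5^5&(\zeta,\zeta^{-4},\zeta^{16},\zeta^{-64},1)\\
13&x_1^4x_2+x_2^4x_3+x_3^4x_1+x_4^5+x_5^5&(\zeta,\zeta^{-4},\zeta^{16},1,1)\\
3&x_1^4x_2+x_2^4x_1+x_3^4x_4+x_4^4x_3+x_5^5&(\zeta,\zeta^{-1},\zeta,\zeta^{-1},1)\\
256&x_1^4x_2+x_2^4x_3+x_3^4x_4+x_4^4x_5+x_5^5&(\zeta,\zeta^{-4},\zeta^{16},\zeta^{-64},1)
\end{array}$$
In each case we have $\gamma\in T_J$ and $\dim V'\le2$, which proves the second claim.

For the prime $5$, we use as in \cite{Gu1} the element $\gamma=(1,\zeta,\dots,\zeta^4)$ with $\zeta$ of order $5$.
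It acts freely on the Fermat quintic $X$.
Suppose a point of $\cM(X)\times_{\Mbar_{g,n}}S$ is isomorphic to its translate by $\gamma$.
Then $\gamma\circ f=f\circ\phi$, for an automorphism $\phi$ of the source curve that induces the identity on its stabilization.
A component that survives stabilization is pointwise fixed by $\phi$, so it maps to $X^\gamma=\emptyset$, which is absurd.
Hence $\gamma$ has no fixed point on the coarse space of the fiber product, which is projective.
The class $\varphi^*\Omega$ is pushed forward from this space, so $\chi(S,\varphi^*\Omega(\gamma))=0$ by the Lefschetz formula of \cite{BFQ}.
\end{proof}

\section{Finite unitary groups}\label{sec2}

\subsection{The character polynomial}
We come back to the usual KGW invariants.
Fix any $g,n,\beta$ and a neutral insertion $A$.
For $F\in U$ and $\gamma$ in its stabilizer $G_F\subset G$, put
$$I_F(\gamma)=\tr\Big(\gamma\ \Big|\ \chi\big(A\otimes\cO^\vir_{\cM(X_F)}\big)\Big).$$
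The KGW invariant is $I=I_F(1)\in\ZZ$.
Recall that the representation ring $R(G)$ consists of the symmetric elements of $\ZZ[t_1^{\pm1},\dots,t_N^{\pm1}]$ whose monomials have total degree divisible by $d$.

\begin{pro}\label{polynomial}
There exists $P\in R(G)$ such that $I_F(\gamma)=P(\gamma)$ for all $F\in U$ and all $\gamma\in G_F$.
\end{pro}

\begin{proof}
Stable maps to the fibers of the universal hypersurface form a Deligne--Mumford stack, proper over $U$, with a $G$-equivariant relative perfect obstruction theory.
Pushing forward $A\otimes\cO^\vir$ gives a class $\kappa\in G_0(G,U)$.
By homotopy invariance and the localization sequence \cite{Tho}, the map
$$R(G)\simeq G_0(G,\Sym^dV^\vee)\to G_0(G,U)$$
is surjective, so we can write $\kappa=P\cdot[\cO_U]$.
The Gysin map of the $G_F$-equivariant regular embedding $\{F\}\hookrightarrow U$ commutes with proper pushforward and preserves virtual structure sheaves \cite{Lee}.
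Applied to $\kappa$, it gives $\chi(A\otimes\cO^\vir_{\cM(X_F)})=P$ in $R(G_F)$.
\end{proof}

\subsection{Sums of loops}
For a permutation $w\in S_N$ of sign $\varepsilon(w)$, define
$$F_w=\sum_{i=1}^Nx_i^qx_{w(i)},\qquad T_w=\{t\in T\mid t_i^qt_{w(i)}=1\text{ for all }i\},\qquad \overline T_w=T_w/\mu_d.$$
The group $T_w$ fixes $F_w$.
Its character group is $\ZZ^N/(q+w)\ZZ^N$, so that
\begin{equation}\label{order}
|T_w|=\det(q+w)=\varepsilon(w)\prod_{c}\big(1-(-q)^{|c|}\big),
\end{equation}
where $c$ runs over the cycles of $w$.

The form $F_w$ is non-singular.
Indeed, at a critical point the monomials $m_i=x_i^qx_{w(i)}$ satisfy $m_i=-q\,m_{w(i)}$, so they all vanish.
If $x_i\neq0$, we get $x_{w(i)}=0$, and then $\partial F_w/\partial x_{w(i)}=x_i^q\ne0$, a contradiction.

\begin{lem}\label{lattice}
For every $P\in R(G)$, we have
$$\frac1{N!}\sum_{w\in S_N}\frac{\varepsilon(w)}{|\overline T_w|}\sum_{\gamma\in\overline T_w}P(\gamma)\ \in\ZZ.$$
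\end{lem}

\begin{proof}
Write $P=\sum_\mu P_\mu t^\mu$.
Its average over $\overline T_w$ equals $\sum_{\nu\in\ZZ^N}P_{q\nu+w\nu}$.
The double sum is therefore the finite sum $\sum_\nu b(\nu)$, where
$$b(\nu)=\sum_w\varepsilon(w)P_{q\nu+w\nu}\in\ZZ.$$
As $P$ is symmetric, the function $b$ is constant on $S_N$-orbits.
If a transposition $\sigma$ fixes $\nu$, the substitution $w\mapsto w\sigma$ shows that $b(\nu)=0$.
All the other orbits have $N!$ elements.
\end{proof}

\begin{thm}\label{congruence}
Put $\Theta=\prod_{i=2}^N\big(1-(1-d)^i\big)$.
In every genus and degree, the KGW invariant with a neutral insertion satisfies
$$I\equiv-\frac{\Theta}{N!}\sum_{w\in S_N}\frac{\varepsilon(w)}{|\overline T_w|}\sum_{\gamma\in\overline T_w,\ \gamma\ne1}I_{F_w}(\gamma)\pmod\Theta.$$
\end{thm}

\begin{proof}
Apply Lemma \ref{lattice} to the polynomial of Proposition \ref{polynomial}.
Molien's formula for the symmetric group reads
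$$\frac1{N!}\sum_w\prod_c\frac1{1-u^{|c|}}=\prod_{i=1}^N\frac1{1-u^i}.$$
Taking $u=-q$ and using \eqref{order}, we see that the terms with $\gamma=1$ add up to $I/\Theta$.
It remains to multiply by $\Theta$.
\end{proof}

\begin{exa}
For the quintic threefold, we have $\Theta=15\cdot65\cdot255\cdot1025=254\,840\,625$.
The sum involves seven quintics, one for each cycle type.
$$\begin{array}{c|ccccccc}
w&(5)&(4,1)&(3,2)&(3,1^2)&(2^2,1)&(2,1^3)&(1^5)\\ \hline
|\overline T_w|&205&255&195&325&225&375&625
\end{array}$$
The first column is the group of the loop quintic used in \cite{Gu1}.
\end{exa}

\subsection{Brauer characters}
Assume now that $q$ is a power of a prime $p$.
The unitary group $\mathrm U_N(q)\subset\GL_N(\overline{\mathbb F}_p)$ has center $\mu_d$, and the quotient $\PGU_N(q)$ has order $q^{N(N-1)/2}|\Theta|$.
We identify $\overline{\mathbb F}_p^\times$ with the group of complex roots of unity of order prime to $p$.
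The Brauer character of a representation over $\overline{\mathbb F}_p$ sends an element of order prime to $p$ to the sum in $\CC$ of its eigenvalues.

Call a multiset of $N$ elements of $\overline{\mathbb F}_p^\times$ \emph{unitary} if it is stable under $t\mapsto t^{-q}$.
Taking eigenvalues is a bijection from the conjugacy classes of $\mathrm U_N(q)$ of order prime to $p$ onto the unitary multisets, see \cite{Wa}.

\begin{lem}\label{eigenvalues}
A multiset is unitary if and only if it is the multiset of eigenvalues of an element of $\GL(V)$ of order prime to $p$ that fixes some $F\in U$.
\end{lem}

\begin{proof}
If $(t_1,\dots,t_N)$ is unitary, it lies in $T_w$ for some $w$, so it fixes $F_w$.

Conversely, let $\gamma$ fix $F$ and have order $m$ prime to $p$, with eigenspaces $V_t$.
The map $dF\colon V\to V^\vee$ is equivariant and homogeneous of degree $q$, so it sends $V_t$ to $(V_{t^{-q}})^\vee$.
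As it vanishes only at the origin, we have $\dim V_t\le\dim V_{t^{-q}}$.
Since $t\mapsto t^{-q}$ permutes $\mu_m$, all these inequalities are equalities.
\end{proof}

Thus an element $\gamma\in G_F$ of order prime to $p$ defines a conjugacy class $[\gamma]$ of $\PGU_N(q)$ with the same order.
Every class of order prime to $p$ arises in this way.

\begin{thm}\label{unitary}
For every genus, degree and neutral insertion, there is a unique virtual Brauer character $\mathbf I$ of $\PGU_N(q)$ such that
$$\mathbf I([\gamma])=I_F(\gamma)$$
for all $F\in U$ and all $\gamma\in G_F$ of order prime to $p$.
Its dimension is the KGW invariant $I$.
\end{thm}

\begin{proof}
Write $P$ as an integer polynomial in the exterior powers $\Lambda^kV$ and in $(\det V)^{-1}$, in which each monomial has total weight divisible by $d$.
Replace $V$ by the standard representation of $\mathrm U_N(q)$.
We get a virtual representation of $\PGU_N(q)$ whose Brauer character is the value of $P$ at the eigenvalues.
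Existence follows from Proposition \ref{polynomial}, and uniqueness from Lemma \ref{eigenvalues}.
\end{proof}

\begin{rem}
The permutation representation on the cosets of a Sylow $p$-subgroup has dimension $|\Theta|$, and its Brauer character vanishes away from the identity.
So the values of a virtual Brauer character at non-trivial elements determine its dimension modulo $\Theta$ and no further.
In this sense, Theorem \ref{congruence} is optimal.
\end{rem}

\begin{rem}
In characteristic $p$, all the forms $F_w$ become isomorphic to the Fermat form, whose linear automorphism group is $\mathrm U_N(q)$, see \cite{Ch}.
This is the geometric reason to expect Theorem \ref{unitary}, although our proof uses no virtual class in positive characteristic.
\end{rem}

\section{Stable pairs and the mirror quintic}\label{sec3}
From now on, we take $d=N=5$.
We denote by $\mathcal R$ the ring of virtual Brauer characters of $\PGU_5(4)$ in characteristic $2$.
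The determinant is well defined on $G$, and $\gamma\in G_F$ preserves the holomorphic volume form of $X_F$ exactly when $\det\gamma=1$.

\subsection{Characters of stable pairs}
Let $\mathcal P_{n,\beta}(X_F)$ be the projective scheme of stable pairs of degree $\beta$ and Euler characteristic $n$, see \cite{PT}.
It has a symmetric obstruction theory, which is defined in families and is equivariant by \cite{Ri}.
Let $P_{n,\beta}$ be the degree of its virtual cycle, and $K_\vir$ the determinant of its virtual cotangent complex.
We set
$$\widehat\cO=\cO^\vir\otimes K_\vir^{\otimes(\Theta+1)/2}.$$
If $\gamma\in G_F$ has odd order, this order divides $\Theta$ by Lemma \ref{eigenvalues}.
So the second factor plays the role of a square root of $K_\vir$.

Let $\Gamma=\langle\gamma\rangle$ have odd order $m$, with $\det\gamma=1$, and put $\zeta=e^{2\pi i/m}$.
A $\Gamma$-fixed pair has a unique linearization for which its section is invariant.
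Hence $\mathcal P_{n,\beta}(X_F)^\Gamma$, with the fixed part of the obstruction theory, is a union of moduli spaces of stable pairs on the Calabi--Yau orbifold $[X_F/\Gamma]$.
On a connected component $Y$, let $r_k$ be the rank of the part of the virtual tangent complex where $\gamma$ acts by $\zeta^k$.
Put
$$\varepsilon(Y)=(-1)^{r_1+\dots+r_{(m-1)/2}},\qquad P_{n,\beta}([X_F/\Gamma])=\sum_Y\varepsilon(Y)\deg[Y]^\vir\in\ZZ.$$
The ranks $r_k$ are given by equivariant Euler characteristics, so the sign depends only on the numerical class of the orbifold pair.

\begin{thm}\label{pairs}
For all $n$ and $\beta$, there is a unique $\mathbf P_{n,\beta}\in\mathcal R$ such that
$$\mathbf P_{n,\beta}([\gamma])=\tr\big(\gamma\ \big|\ \chi(\mathcal P_{n,\beta}(X_F),\widehat\cO)\big)$$
for all $F\in U$ and all $\gamma\in G_F$ of odd order.
Its dimension is $P_{n,\beta}$.
If $\det\gamma=1$, then
$$\mathbf P_{n,\beta}([\gamma])=P_{n,\beta}([X_F/\langle\gamma\rangle]).$$
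\end{thm}

\begin{proof}
The proofs of Proposition \ref{polynomial} and Theorem \ref{unitary} apply to the relative moduli space of stable pairs over $U$, with the line bundle $K_\vir^{\otimes(\Theta+1)/2}$ in place of $A$.
This gives existence and uniqueness.

Assume $\det\gamma=1$.
Equivariant Serre duality gives $r_{-k}=-r_k$, so each component $Y$ has virtual dimension $r_0=0$.
We use the virtual Lefschetz formula, which follows from \cite{To} applied to the quotient by $\Gamma$.
It writes the trace as a sum of integrals over the cycles $[Y]^\vir$.
As these have dimension zero, only the degree-zero part of the integrand matters.
It is the eigenvalue of $\gamma$ on $K_\vir^{\otimes(\Theta+1)/2}|_Y$, multiplied by
$$\prod_{k=1}^{m-1}(1-\zeta^{-k})^{-r_k}=\prod_{k=1}^{(m-1)/2}\left(\frac{1-\zeta^k}{1-\zeta^{-k}}\right)^{r_k}=\varepsilon(Y)\,\zeta^s,\qquad s=\sum_{k=1}^{(m-1)/2}k\,r_k.$$
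The eigenvalue of $\gamma$ on $K_\vir|_Y$ is $\zeta^{-2s}$.
Since $m$ divides $\Theta$, its power of exponent $(\Theta+1)/2$ is $\zeta^{-s}$.
Thus $Y$ contributes $\varepsilon(Y)\deg[Y]^\vir$.
The case $\gamma=1$ gives the dimension.
\end{proof}

\subsection{Gopakumar--Vafa characters}
By induction on $\beta$, there are unique elements $\mathbf a_{n,\beta}\in\mathcal R$, vanishing for $n\ll0$ when $\beta$ is fixed, such that
\begin{equation}\label{product}
1+\sum_{\beta>0,\,n}\mathbf P_{n,\beta}(-x)^nv^\beta=\prod_{\beta>0,\,n}\lambda_{-x^nv^\beta}(\mathbf a_{n,\beta})^{-1}.
\end{equation}
For $g\in\ZZ$, the Laurent series $(2-x-x^{-1})^{g-1}$ has integer coefficients and starts with $\pm x^{1-g}$.
So there are unique $\mathbf n_{g,\beta}\in\mathcal R$, vanishing for $g\gg0$, such that
\begin{equation}\label{genus}
\sum_n\mathbf a_{n,\beta}\,x^n=\sum_{g\in\ZZ}\mathbf n_{g,\beta}\,(2-x-x^{-1})^{g-1}.
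\end{equation}
Taking dimensions in \eqref{product} and \eqref{genus} gives the definition of BPS numbers in \cite{PT}.
By the Gromov--Witten/pairs correspondence for the quintic \cite{PP}, the dimension of $\mathbf n_{g,\beta}$ is the Gopakumar--Vafa invariant $n_{g,\beta}$ for $g\ge0$, and it is zero for $g<0$.

\subsection{Congruence with the mirror}
Let $X$ be the loop quintic, i.e.~$F=F_w$ for the cycle $w=(1\,2\,3\,4\,5)$.
The kernel $\Gamma$ of the determinant on $\overline T_w$ has order $41$.
The orbifold $X^\circ=[X/\Gamma]$ is a mirror of the quintic, with Hodge numbers $(h^{1,1},h^{2,1})=(101,1)$, see \cite{GPR,DGJ}.

Apply \eqref{product} and \eqref{genus} to the integers $P_{n,\beta}(X^\circ)$, with $\lambda_{-u}(a)=(1-u)^a$.
This defines integers $a^\circ_{n,\beta}$ and $n^\circ_{g,\beta}$.
We also write $a_{n,\beta}=\dim\mathbf a_{n,\beta}$.

\begin{cor}\label{mirror}
For all $n$ and $\beta$, we have
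$$P_{n,\beta}\equiv P_{n,\beta}(X^\circ)\pmod{41}.$$
If $41$ does not divide $\beta$, then for every genus $g$ and every $n$ we have
$$n_{g,\beta}\equiv n^\circ_{g,\beta}\quad\text{and}\quad a^\circ_{41n,41\beta}-a_{41n,41\beta}\equiv\frac{a_{n,\beta}-a^\circ_{n,\beta}}{41}\pmod{41}.$$
\end{cor}

\begin{proof}
Let $\gamma$ generate $\Gamma$, and let $\rho$ be the regular character of $\Gamma$.
By Theorem \ref{pairs}, the restriction of $\mathbf P_{n,\beta}$ to $\Gamma$ takes rational values.
It therefore lies in $\ZZ\oplus\ZZ\rho$.
Since $\rho(1)=41$ and $\rho(\gamma)=0$, we get the first congruence.

Rational-valued characters are stable under exterior powers, so we can write $\mathbf a_{n,\beta}|_\Gamma=b_{n,\beta}+c_{n,\beta}\,\rho$ with integers $b_{n,\beta}$ and $c_{n,\beta}$.
The value of $\lambda_{-u}(\rho)$ at $\gamma$ is $1-u^{41}$.
Evaluating \eqref{product} at $1$ and at $\gamma$, we find
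$$a_{n,\beta}=b_{n,\beta}+41\,c_{n,\beta},\qquad a^\circ_{n,\beta}=b_{n,\beta}+c_{n/41,\beta/41},$$
where the last term is zero unless both indices are integers.
If $41\nmid\beta$, this gives $a_{n,\beta}-a^\circ_{n,\beta}=41\,c_{n,\beta}$ for all $n$, and \eqref{genus} yields the second congruence.
The third follows from the same two equalities at $(41n,41\beta)$.
\end{proof}

\begin{exa}
The space $\mathcal P_{1,1}(X)$ is the scheme of lines on $X$.
The eigenvalues of $\gamma$ are distinct, so its fixed scheme consists of the five coordinate lines contained in $X$, with reduced structure.
Along the line $x_2=x_4=x_5=0$, the linearized equation is $x_1^4\,\delta x_2+x_3^4\,\delta x_4=0$.
Its solutions in linear forms are $\delta x_2=\delta x_4=0$ with $\delta x_5$ arbitrary, so the tangent space has dimension $2$.
By Serre duality, the sum $r_1+\dots+r_{20}$ has the parity of this dimension, and the sign is $+1$.
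The other four lines are obtained by cyclic permutation.
We get $P_{1,1}(X^\circ)=5$, in agreement with $2875=70\cdot41+5$.
\end{exa}

\end{document}
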